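\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Sharp comparison for Sobolev gradient flows]{The exact range of the comparison principle for Sobolev gradient semi-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B51, 46N20; Secondary: 35K08, 47D07}
\keywords{Comparison principle, Sobolev gradient, heat kernel, fractional powers of elliptic operators}

\begin{document}

\begin{abstract}
We study steepest descent for the energy $S(u)=\frac12\langle u,A^\alpha u\rangle+\int_\Omega V(x,u)\,dx$ in the metric defined by $(\gamma+A^\alpha)^\beta$, where $A$ is uniformly elliptic with measurable coefficients and $0<\alpha\le1$. Blass, de la Llave and Valdinoci proved a weak comparison principle for smooth coefficients, $0<\beta<1$ and $\gamma>\sup|V_{22}|$.

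For every $\beta>0$ we show that comparison is equivalent to a one-sided bound $V_{22}\le\Theta$, where $\Theta$ is explicit in terms of the heat kernel. For $\beta<1$ the comparison is then strict, and we find the largest $\kappa$ such that $V_{22}\le\kappa\gamma$ suffices for all operators.

For $\alpha=1$, $V_{22}$ bounded and $S$ bounded below, we prove that $H^\sigma$ carries an inner product with an order preserving gradient flow if and only if $0\le\sigma\le1$. We also apply the method to the standard Sobolev metric on the torus.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine when steepest descent in a Sobolev metric preserves the order of functions. The functionals to be minimized are
\begin{equation}\label{S}
S(u)=\frac12\langle u,A^\alpha u\rangle+\int_\Omega V(x,u)\,dx,\qquad Au=-\dv(a(x)\nabla u),
\end{equation}
where $0<\alpha\le1$ and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. Our main concern is the equation
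\begin{equation}\label{flow}
\partial_tu=-(\gamma+A^\alpha)^{1-\beta}u+(\gamma+A^\alpha)^{-\beta}\bigl(\gamma u-V_2(x,u)\bigr),
\end{equation}
where each subscript $2$ denotes a derivative in the last variable. It is a Sobolev gradient flow for $S$ in the sense of \cite{Neu}.

Blass, de la Llave and Valdinoci \cite[Theorem 2.1 and Section 6]{BLV} proved that \eqref{flow} obeys a weak comparison principle if $a$ and $\Omega$ are smooth, $0<\beta<1$ and $\gamma>\sup|V_{22}|$. Their motivation was Aubry--Mather theory, where an order preserving flow keeps the class of Birkhoff functions invariant, see \cite{LV}. We know of no later improvement of their condition. For $\alpha=\beta=1$ the equation is pseudoparabolic. Maximum principles in that case are classical, see \cite{SR}, \cite{DP}, and we include it only for completeness.

We replace the condition of \cite{BLV} by one that is necessary and sufficient, for all $\beta>0$ and without smoothness of $a$ or $\Omega$. We then let the inner product be arbitrary, and find all Sobolev exponents for which a comparison principle is possible.

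The results are stated in Section \ref{sec:main}. Section \ref{sec:pre} collects facts about kernels, and Section \ref{sec:eu} treats existence and uniqueness. The criterion is proved in Section \ref{sec:comp} and evaluated in Section \ref{sec:size}. Arbitrary inner products are the subject of Section \ref{sec:all}. Finally, in Section \ref{sec:flat} we apply the method to the metric $(\gamma-\Delta)^\beta$, which does not depend on $A$.

\subsection{Boundary conditions and hypotheses}
The domain $\Omega$ is either $\T^d=\R^d/\Z^d$, or any bounded connected open subset of $\R^d$ with Dirichlet conditions. The matrix $a(x)$ is symmetric and measurable, and $0<\Lambda_1\le a(x)\le\Lambda_2$. The operator $A$ is defined by its quadratic form on $H^1(\T^d)$ or $H^1_0(\Omega)$. We write $0\le\mu_1<\mu_2\le\dots$ for the eigenvalues of $A^\alpha$, and $\varphi_k$ for orthonormal eigenfunctions, with $\varphi_1>0$.

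The potential $V(x,s)$ is measurable in $x$ and $C^1$ in $s$. We assume that $V(\cdot,0)$ and $V_2(\cdot,0)$ are bounded and that $V_2(x,\cdot)$ is locally Lipschitz, uniformly in $x$. In Sections \ref{sec:all} and \ref{sec:flat} we also assume that
\begin{equation}\label{V}
\alpha=1,\quad\text{and $V_{22}(x,s)$ is bounded and is continuous in $s$.}
\end{equation}

\subsection{Sobolev spaces and the Sobolev gradient}
For $\sigma\in\R$, $H^\sigma$ is the completion of the span of the $\varphi_k$ in the norm $\|u\|_\sigma=\|(1+A)^{\sigma/2}u\|_{L^2}$. Thus $H^0=L^2$, and $H^1$ is $H^1(\T^d)$ or $H_0^1(\Omega)$. The gradient flow of $S$ for an inner product $(\cdot,\cdot)$ is defined by
\begin{equation}\label{gen}
(\partial_tu,\eta)=-DS(u)\eta=-\langle A^\alpha u+V_2(x,u),\eta\rangle\quad\text{for all test functions }\eta .
\end{equation}
Let $B=\gamma+A^\alpha$, which is positive definite exactly when $\gamma>-\mu_1$. The choice $(u,v)=\langle B^\beta u,v\rangle$ on $H^{\alpha\beta}$ gives \eqref{flow}. As in \cite{BLV}, we abbreviate this equation as
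\[
\partial_tu=Lu+X(u),\qquad L=-B^{1-\beta},\qquad X(u)=B^{-\beta}(\gamma u-V_2(x,u)).
\]
\begin{defn}
A \emph{solution} of \eqref{flow} on $[0,T]$ is a function $u\in C([0,T],L^2)$, bounded on $\Omega\times[0,T]$, such that
\begin{equation}\label{duh}
u(t)=e^{tL}u_0+\int_0^te^{(t-s)L}X(u(s))\,ds .
\end{equation}
The \emph{comparison principle} holds if any two solutions with $u_0\ge v_0$ a.e.\ satisfy $u(t)\ge v(t)$ a.e.\ for as long as both exist.
\end{defn}

\section{Main results}\label{sec:main}
Let $p_t(x,y)$ be the kernel of $e^{-tA^\alpha}$. For $x\ne y$ and $b>-1$ put
\[
I_b(x,y)=\int_0^\infty t^{b-1}e^{-\gamma t}p_t(x,y)\,dt,
\]
and define
\begin{equation}\label{Theta}
\theta(x,y)=\gamma+(1-\beta)\frac{I_{\beta-1}(x,y)}{I_\beta(x,y)},\qquad \Theta(y)=\inf_{x\neq y}\theta(x,y).
\end{equation}

\begin{thm}\label{thm:1}
Let $0<\alpha\le1$, $\beta>0$ and $\gamma>-\mu_1$. The comparison principle holds for \eqref{flow} if and only if
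\begin{equation}\label{cond}
V_{22}(y,s)\le\Theta(y)\quad\text{for a.e. }(y,s)\in\Omega\times\R .
\end{equation}
If \eqref{cond} holds and $\beta<1$, then solutions with $u_0\ge v_0$ and $u_0\not\equiv v_0$ satisfy $u(x,t)>v(x,t)$ for every $x\in\Omega$ and every $t>0$ at which both exist.
\end{thm}

The next theorem describes the threshold. For $0<\alpha<1$ let
\[
M_\alpha(z)=\sum_{n\ge0}\frac{(-z)^n}{n!\,\Gamma(1-\alpha-n\alpha)},\qquad m_b(r)=\int_0^\infty t^be^{-t}M_\alpha(rt)\,dt,
\]
so that $M_\alpha$ is the $M$-Wright function. For $0<\beta<1$ set
\[
\kappa(\alpha,\beta)=1+(1-\beta)\inf_{r>0}\frac{m_{\beta-1}(r)}{m_\beta(r)}\quad(\alpha<1),\qquad\kappa(1,\beta)=1 .
\]
On the torus, let $d_a(x,y)$ be the supremum of $f(x)-f(y)$ over Lipschitz functions with $a\nabla f\cdot\nabla f\le1$ a.e.

\begin{thm}\label{thm:2}
\textup{(i)} If $0<\beta<1$ and $\gamma>0$, then $\Theta\ge\kappa(\alpha,\beta)\gamma$. In each dimension and for each $\gamma$, no larger constant is valid for all smooth $a$ and $\Omega$. Moreover,
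\[
\kappa(\alpha,\beta)=1/\beta\ \text{ if }\alpha\le\tfrac12,\qquad 1<\kappa(\alpha,\beta)<1/\beta\ \text{ if }\tfrac12<\alpha<1 .
\]

\textup{(ii)} If $0<\beta<1$, $\alpha=1$ and $\Omega=\T^d$, then, uniformly in $y$,
\[
\Theta(y)=\gamma+\frac{2(1-\beta)}{\max_xd_a(x,y)}\sqrt\gamma+o(\sqrt\gamma)\qquad\text{as }\gamma\to\infty .
\]

\textup{(iii)} If $\beta=1$, then $\Theta\equiv\gamma$. If $1<\beta\le1+\frac d{2\alpha}$, then $\Theta\equiv-\infty$, so comparison fails for every $V$. If $\beta>1+\frac d{2\alpha}$, then $\Theta<-\mu_1$ everywhere, and on $\T^d$ the function $\Theta$ is bounded.
\end{thm}

\begin{rem}
For $\beta\le1$ we always have $\Theta\ge\gamma$, so Theorem \ref{thm:1} contains the theorem of \cite{BLV}. No lower bound on $V_{22}$ is needed. When $\alpha\le\frac12$ and $\beta<1$, any positive $\gamma\ge\beta\sup V_{22}$ suffices.
\end{rem}

One may hope to pass the barrier $\beta=1$ with a better inner product. This cannot be done, even with inner products unrelated to $A$.

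\begin{thm}\label{thm:3}
Assume \eqref{V}, let $S$ be bounded below, and let $\sigma\in\R$. There is an equivalent inner product on $H^\sigma$ for which \eqref{gen} satisfies the comparison principle if and only if $0\le\sigma\le1$.
\end{thm}

Here the initial data are taken in $H^{\max(\sigma,1)}$. The hypothesis on $S$ cannot be dropped: by Theorem \ref{thm:2}(iii), comparison holds on $\T^d$ for large $\beta$ and sufficiently concave $V$.

Let us indicate the strategy. In \cite{BLV} the maps $e^{tL}$ and $X$ are shown to preserve order separately. We use the same subordination formulas, but we add the kernels of the two terms, so that one can compensate for the other. Order preservation is then equivalent to the positivity of the sum off the diagonal. This last principle is in the spirit of the Beurling--Deny criterion, see \cite[Chapter 2]{Ou}.

For Theorem \ref{thm:3} no kernel is available. If $\sigma>1$, the linearized gradient is compact on $H^1$, and we show that comparison then forces $S$ to be concave in some direction. If $\sigma<0$, the equation has order greater than two, and we adapt the idea behind Korovkin's saturation theorem for positive operators \cite{Ko}.

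\section{Preliminaries}\label{sec:pre}
\subsection{Heat kernels and subordination}
The kernel $h_t(x,y)$ of $e^{-tA}$ is continuous, symmetric and strictly positive, and $\int h_t(x,y)\,dy\le1$. Aronson's estimates (\cite{Ar}, \cite[Chapter 3]{Da}) give
\[
h_t(x,y)\le C(1+t^{-d/2})e^{-c|x-y|^2/t}\quad(t>0),\qquad h_t(y,y)\ge c_yt^{-d/2}\quad(t\le1),
\]
with $c_y>0$. On the torus, $h_t$ lies between two positive constants for $t\ge t_0>0$.

For $0<\alpha<1$, Bochner's subordination identity reads
\begin{equation}\label{sub}
e^{-tz^\alpha}=\int_0^\infty e^{-sz}\phi_{t,\alpha}(s)\,ds,\qquad\phi_{t,\alpha}(s)=\alpha ts^{-1-\alpha}M_\alpha(ts^{-\alpha}).
\end{equation}
The function $M_\alpha$ is entire. On $[0,\infty)$ it is positive and decays faster than any power, and $M_{1/2}(z)=\pi^{-1/2}e^{-z^2/4}$. See \cite{MMP} for these facts.

Thus $p_t=\int_0^\infty\phi_{t,\alpha}(s)h_s\,ds$ if $\alpha<1$. For all $\alpha\le1$ it follows that $p_t$ is continuous, symmetric, positive and of mass at most one, and that for $t\le1$
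\begin{equation}\label{p}
p_t\le Ct^{-\frac d{2\alpha}},\qquad p_t(y,y)\ge c_yt^{-\frac d{2\alpha}},\qquad p_t(x,y)\le C_\delta t\ \text{ if }|x-y|\ge\delta .
\end{equation}
Indeed, the first two bounds come from the substitution $s=t^{1/\alpha}s'$, and the third from $\phi_{t,\alpha}(s)\le Cts^{-1-\alpha}$. The semigroup law then gives $p_t\le Ce^{-\mu_1t}$ for $t\ge1$. Hence, for $b>-1$, $I_b$ is finite, positive and continuous off the diagonal. In particular $\Theta$ is upper semicontinuous.

\subsection{Representation of $e^{tL}$ and $B^{-\beta}$}
Set $G=I_\beta/\Gamma(\beta)$ and $J=(1-\beta)I_{\beta-1}/\Gamma(\beta)$. For every number $c$,
\begin{equation}\label{key}
J(x,y)+(\gamma-c)\,G(x,y)=G(x,y)\,(\theta(x,y)-c).
\end{equation}

\begin{lem}\label{lem:ker}
The operators $B^{-\beta}$ and $e^{\tau L}$, $0\le\tau\le1$, are uniformly bounded on $L^\infty$. Moreover:

\textup{(a)} $B^{-\beta}$ has kernel $G$, $G(x,\cdot)\in L^1$ for each $x$, and $\int G(\cdot,y)f(y)\,dy$ is continuous for bounded $f$.

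\textup{(b)} If $\beta<1$ and $\tau>0$, then $e^{\tau L}$ has a kernel $K_\tau$, and $\int K_\tau(\cdot,y)f(y)\,dy$ is continuous for bounded $f$. Off the diagonal, $0\le K_\tau\le C\tau J$ and $K_\tau/\tau\to J$ as $\tau\to0$.

\textup{(c)} If $\beta>1$, then $L$ is bounded and has kernel $J$. If $\beta=1$, then $L=-I$ and $J=0$.
\end{lem}
\begin{proof}
For $t>0$, $e^{-tB}$ maps $L^\infty$ to bounded continuous functions, with norm at most $Ce^{-(\gamma+\mu_1)t}$. The formula $\Gamma(b)B^{-b}=\int_0^\infty t^{b-1}e^{-tB}dt$ gives (a) for $b=\beta$ and (c) for $b=\beta-1$, together with the $L^\infty$ bounds.

If $\beta<1$, then \eqref{sub} gives $e^{\tau L}=\int_0^\infty\phi_{\tau,1-\beta}(t)e^{-tB}dt$, which proves boundedness and continuity. Also
\[
\frac{K_\tau(x,y)}\tau=(1-\beta)\int_0^\infty t^{\beta-2}M_{1-\beta}(\tau t^{\beta-1})e^{-\gamma t}p_t(x,y)\,dt .
\]
Since $M_{1-\beta}$ is bounded and $M_{1-\beta}(0)=1/\Gamma(\beta)$, the rest of (b) follows.
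\end{proof}

\begin{lem}\label{lem:diag}
If $0<\beta\le1+\frac d{2\alpha}$, then $I_{\beta-1}(x,y)/I_\beta(x,y)\to\infty$ as $x\to y$, for each $y$.
\end{lem}
\begin{proof}
By Fatou's lemma and \eqref{p}, $I_{\beta-1}(x,y)\to\infty$. Splitting the integral at $t=\epsilon$ gives $I_\beta\le\epsilon I_{\beta-1}+C_\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:eu}
\begin{prop}\label{prop:ex}
For each $u_0\in L^\infty$, equation \eqref{flow} has a unique solution on some interval $[0,T]$. It is global if $|V_2(x,s)|\le C(1+|s|)$. Every solution lies in $H^1_{\rm loc}((0,T],L^2)$, and for a.e.\ $t$ it belongs to $D(L)$ and satisfies \eqref{flow}. If $\beta<1$, then $u(t)$ is continuous in $\Omega$ for $t>0$.
\end{prop}
\begin{proof}
The set $\{u\in C([0,T],L^2):|u|\le R\}$ is closed. On functions bounded by $R$, the map $X$ is bounded in $L^\infty$ and Lipschitz in $L^2$. Hence, for $R$ large and then $T$ small, the right side of \eqref{duh} is a contraction of this set. Gronwall's inequality gives uniqueness, and also an $L^\infty$ bound on finite intervals under the growth condition.

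Since $-L$ is self-adjoint and nonnegative and $X(u)\in L^2(0,T;L^2)$, the regularity in time follows by expanding \eqref{duh} in the $\varphi_k$. Finally, the integral in \eqref{duh} equals $B^{-\beta}$ applied to a bounded function, so continuity follows from Lemma \ref{lem:ker}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:comp}
Let $u,v$ be solutions and $w=u-v$. Put $c=(V_2(x,u)-V_2(x,v))/w$ where $w\ne0$, and $c=0$ elsewhere. Then $c$ is bounded and
\begin{equation}\label{w}
\partial_tw=Lw+B^{-\beta}g,\qquad g=(\gamma-c)w\in C([0,T],L^2).
\end{equation}
Under \eqref{cond}, we have $c(y,t)\le\theta(x,y)$ for a.e.\ $y$ with $w(y,t)\neq0$ and all $x\ne y$. We write $w=w^+-w^-$ with $w^\pm\ge0$.

\subsection{Sufficiency}\label{sec:suff}
We claim that, for $w\in D(L)$,
\begin{equation}\label{BD}
\langle Lw,w^-\rangle\ge\iint J(x,y)w^-(x)w^+(y)\,dx\,dy .
\end{equation}
For $\beta\ge1$ this follows from Lemma \ref{lem:ker}(c) and $\langle Lw^-,w^-\rangle\le0$. For $\beta<1$, since $e^{\tau L}$ is a contraction of $L^2$,
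\[
\langle e^{\tau L}w-w,w^-\rangle=\langle e^{\tau L}w^+,w^-\rangle+\|w^-\|_0^2-\langle e^{\tau L}w^-,w^-\rangle\ge\langle e^{\tau L}w^+,w^-\rangle .
\]
We divide by $\tau$ and apply Lemma \ref{lem:ker}(b) and Fatou's lemma to obtain \eqref{BD}.

Now assume \eqref{cond}. By \eqref{w}, \eqref{BD} and \eqref{key}, for a.e.\ $t$,
\begin{align*}
\frac12\frac d{dt}\|w^-\|_0^2&\le-\iint G(x,y)\bigl(\theta(x,y)-c(y,t)\bigr)w^-(x)w^+(y)\,dx\,dy\\
&\qquad+\langle B^{-\beta}((\gamma-c)w^-),w^-\rangle\ \le\ C\|w^-\|_0^2 .
\end{align*}
Hence $w^-(0)=0$ implies $w^-(t)=0$ for all $t$.

\subsection{Necessity}
Assume the comparison principle. Fix rationals $s<s'$ and disjoint closed balls $E,F\subset\Omega$. Take $v_0=s$ and $u_0=s+(s'-s)1_F$, and put $q(y)=(V_2(y,s')-V_2(y,s))/(s'-s)$. Then \eqref{duh}, Lemma \ref{lem:ker} and \eqref{key} give
\[
0\le\lim_{\tau\to0}\frac{\langle w(\tau),1_E\rangle}\tau=(s'-s)\int_E\int_FG(x,y)\bigl(\theta(x,y)-q(y)\bigr)\,dy\,dx .
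\]
By Lebesgue's differentiation theorem, $q(y)\le\theta(x,y)$ for a.e.\ $(x,y)$. Since $\theta$ is continuous off the diagonal, $q(y)\le\Theta(y)$ for a.e.\ $y$. There are only countably many pairs $s,s'$, so \eqref{cond} follows.

\subsection{Strict comparison}
Assume \eqref{cond}, $\beta<1$, $w(0)\ge0$ and $w(0)\not\equiv0$. We know that $w\ge0$. Testing \eqref{w} with $\varphi_1$ gives $\frac d{dt}\langle w,\varphi_1\rangle\ge-C\langle w,\varphi_1\rangle$, so $w(t)\not\equiv0$ for all $t$.

Suppose that $w(x,t)=0$ at some point, with $t>0$. For $0<\tau<t$, Duhamel's formula on $[t-\tau,t]$ is an identity between continuous functions. At $x$ it gives
\[
0=\int\frac{K_\tau(x,y)}\tau w(y,t-\tau)\,dy+\int G(x,y)z_\tau(y)\,dy,\qquad z_\tau=\frac1\tau\int_0^\tau e^{sL}g(t-s)\,ds .
\]
The $z_\tau$ are uniformly bounded. As $\tau\to0$, $z_\tau\to g(t)$ and $w(t-\tau)\to w(t)$ in $L^2$, hence a.e.\ along a sequence. We apply Fatou's lemma to the first integral and dominated convergence to the second, and find
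\[
0\ge\int G(x,y)\bigl(\theta(x,y)-c(y,t)\bigr)w(y,t)\,dy .
\]
The integrand is nonnegative. By Lemma \ref{lem:diag} and symmetry, $\theta(x,y)>\sup c$ for $y$ near $x$. Thus $w(t)$ vanishes near $x$. Its zero set is therefore open and closed, so $w(t)\equiv0$, a contradiction. \qed

\section{The size of the threshold}\label{sec:size}
We prove the three parts of Theorem \ref{thm:2} in turn.

\subsection{The optimal constant}
For $\alpha=1$ the bound $\Theta\ge\gamma$ is clear. For $\alpha<1$, \eqref{sub} and Fubini's theorem give
\begin{equation}\label{Ib}
I_b(x,y)=\alpha\gamma^{-b-1}\int_0^\infty s^{-1-\alpha}m_b(\gamma^{-1}s^{-\alpha})\,h_s(x,y)\,ds .
\end{equation}
So $I_{\beta-1}/I_\beta$ is $\gamma$ times a weighted average of $m_{\beta-1}/m_\beta$, and $\Theta\ge\kappa\gamma$.

The quotient $m_{\beta-1}/m_\beta$ is positive and continuous on $[0,\infty)$, and equals $1/\beta$ at $r=0$. It tends to infinity with $r$, since $m_b(r)\sim C_br^{-b-1}$. Hence $1<\kappa\le1/\beta$. Next,
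\begin{equation}\label{cov}
m_\beta(r)-\beta m_{\beta-1}(r)=\int_0^\infty(t-\beta)\bigl(M_\alpha(rt)-M_\alpha(r\beta)\bigr)t^{\beta-1}e^{-t}\,dt .
\end{equation}
For $\alpha\le\frac12$ the function $M_\alpha$ is nonincreasing. This is clear for $\alpha=\frac12$. For $\alpha<\frac12$, the identity $\phi_{t,\alpha}(s)=\int_0^\infty\phi_{t,1/2}(r)\phi_{r,2\alpha}(s)\,dr$ shows that $\phi_{t,\alpha}(s)/t$ is nonincreasing in $t$. So \eqref{cov} is nonpositive and $\kappa=1/\beta$.

For $\alpha>\frac12$ we have $M_\alpha'(0)=-1/\Gamma(1-2\alpha)>0$. As $r\to0$, \eqref{cov} equals $rM'_\alpha(0)\Gamma(\beta+1)+o(r)$, and so $\kappa<1/\beta$.

To prove optimality we construct heat kernels that concentrate at one time. On the half-space $\{x_1>0\}$ consider
\[
A_\nu=-\nu\,\partial_1(x_1^2\partial_1)-\partial_2^2-\dots-\partial_d^2,\qquad\nu>0 .
\]
The unitary map $u\mapsto e^{\xi/2}u(e^\xi,x_2,\dots,x_d)$ turns the first term into $\nu(-\partial_\xi^2+\frac14)$. Fix $s_0>0$, and take $y=(1,0,\dots,0)$ and $x=e^{\nu s_0}y$. The heat kernel of $A_\nu$ at these points is
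\[
h_s(x,y)=C_{\nu,s_0}\,s^{-d/2}\exp\Bigl(-\frac\nu4\Bigl(s+\frac{s_0^2}s\Bigr)\Bigr).
\]
Let $\nu\to\infty$ and apply Laplace's method. If $\alpha=1$, then $I_{\beta-1}/I_\beta\to1/s_0$. If $\alpha<1$, then by \eqref{Ib} the limit is $\gamma m_{\beta-1}(r)/m_\beta(r)$ with $r=\gamma^{-1}s_0^{-\alpha}$. Given $K>\kappa\gamma$, we can therefore choose $s_0$ and $\nu$ so that $\theta(x,y)<K$.

Now exhaust the half-space by smooth, relatively compact domains. On each of them $A_\nu$ is smooth and uniformly elliptic, and the Dirichlet heat kernels increase to $h_s$. By monotone convergence, $\theta(x,y)<K$ for one of these domains, and so $\Theta<K$ near $y$. This proves (i). In particular, on that domain comparison fails for $V=-K(2\pi)^{-2}\cos2\pi u$.

\subsection{Periodic boundary conditions}
Let $\alpha=1$ and $\Omega=\T^d$. We use Varadhan's formula, proved for measurable coefficients by Norris \cite{No}: as $t\to0$, $4t\log h_t(x,y)\to-d_a(x,y)^2$ uniformly. Part (ii) follows once we show that
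\begin{equation}\label{lap}
\sqrt\gamma\,I_\beta(x,y)/I_{\beta-1}(x,y)\to d_a(x,y)/2\quad\text{uniformly in }x\ne y .
\end{equation}
It suffices to consider sequences along which $\gamma\to\infty$ and $d_a(x,y)\to D\ge0$. Put $k=\sqrt\gamma$ and $t=s/k$. The left side of \eqref{lap} is the mean of $s$ for the measure $d\pi=s^{\beta-2}e^{-ks}h_{s/k}(x,y)\,ds$, once normalized. For each $\epsilon>0$, far enough along the sequence and for all $s>0$,
\[
C_\epsilon^{-1}e^{-k\left(s+\frac{D^2+\epsilon}{4s}\right)}\le e^{-ks}h_{s/k}(x,y)\le C_\epsilon e^{-k\left(s+\frac{D^2-\epsilon}{4s}\right)} .
\]
Thus $\pi$ has mass at least $c_\epsilon\exp(-k(\sqrt{D^2+\epsilon}+\epsilon))$.

Fix $\delta>0$. On $Z=\{s>0:|s-D/2|\ge\delta\}$ we have $(s-D/2)^2\ge2\eta(1+s^2)$ for some $\eta>0$. If $\epsilon\le4\eta$, it follows that $s+\frac{D^2-\epsilon}{4s}\ge D+\eta(s+1/s)$ on $Z$. Therefore
\[
\int_Z(1+s)\,d\pi\le Ce^{-k(D+\eta)} .
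\]
For small $\epsilon$ this is negligible compared with the total mass. Since $\delta$ is arbitrary, \eqref{lap} follows.

\subsection{Exponents $\beta\ge1$}
The first two claims of (iii) follow from \eqref{Theta} and Lemma \ref{lem:diag}. Let $\beta>1+\frac d{2\alpha}$. Then $I_{\beta-1}$ is bounded by \eqref{p}. On the torus $I_\beta$ has a positive lower bound, so $\Theta$ is bounded there. On any domain, Lemma \ref{lem:ker} gives, for all $y$ and $k$,
\[
\int G(x,y)\bigl(\theta(x,y)+\mu_1\bigr)\varphi_k(x)\,dx=(\mu_1-\mu_k)(\gamma+\mu_k)^{-\beta}\varphi_k(y).
\]
Suppose that $\Theta(y)\ge-\mu_1$. The case $k=1$ forces $\theta(\cdot,y)\equiv-\mu_1$, and then $\varphi_k(y)=0$ for $k\ge2$. So $p_t(y,y)=e^{-\mu_1t}\varphi_1(y)^2$, contrary to \eqref{p}. Theorem \ref{thm:2} is proved. \qed

\subsection{Constant coefficients}
For $A=-\Delta$ on $\T^d$, $\alpha=1$ and $\beta<1$, the infimum in \eqref{Theta} can be computed. Let $q=e^{-4\pi^2t}$ and $\vartheta(t)=\sum_{n\in\Z}(-1)^nq^{n^2}$. By Jacobi's triple product,
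\[
\frac{h_t(x,y)}{\vartheta(t)^d}=\prod_{j=1}^d\prod_{n\ge1}\Bigl(1+\frac{2(1+\cos2\pi(x_j-y_j))\,q^{2n-1}}{(1-q^{2n-1})^2}\Bigr).
\]
This is nonincreasing in $t$, as is $1/t$. By Chebyshev's integral inequality, the infimum is attained at $x-y=(\frac12,\dots,\frac12)$. Hence comparison holds if and only if
\[
\operatorname{ess\,sup}V_{22}\le\gamma+(1-\beta)\frac{\int_0^\infty t^{\beta-2}e^{-\gamma t}\vartheta(t)^d\,dt}{\int_0^\infty t^{\beta-1}e^{-\gamma t}\vartheta(t)^d\,dt}.
\]

\section{Arbitrary inner products}\label{sec:all}
Assume \eqref{V}, and let $(\cdot,\cdot)$ be an equivalent inner product on $H^\sigma$. If $\sigma\ge1$, then \eqref{gen} is an ordinary differential equation in $H^\sigma$ with a Lipschitz right side. If $\sigma<1$, extend $S$ by $+\infty$ outside $H^1$. Since $\|u\|_0^2\le\epsilon\|u\|_1^2+C_\epsilon\|u\|_\sigma^2$, the functional $S(u)+C(u,u)$ is convex and lower semicontinuous for large $C$. So each $u_0\in H^1$ gives a unique solution in $H^1(0,T;H^\sigma)\cap L^\infty(0,T;H^1)$, see \cite[Chapter III]{Br}.

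For $0<\sigma\le1$, take the inner product $\langle(\gamma+A)^\sigma u,v\rangle$ with $\gamma>0$ and $\gamma\ge\sup V_{22}$. Section \ref{sec:suff} applies, because boundedness of the solutions was used there only to bound $c$. For $\sigma=0$ the classical parabolic comparison principle applies. The next two propositions complete the proof of Theorem \ref{thm:3}.

\subsection{Metrics stronger than $H^1$}
\begin{prop}
Let $\sigma>1$, and suppose that \eqref{gen} satisfies the comparison principle. Then there are $\psi\in H^1$ and $\nu<0$ such that $\frac{d^2}{ds^2}S(u+s\psi)\le\nu$ for all $u\in H^1$ and $s\in\R$. In particular, $S$ is unbounded below and has no local minimizer.
\end{prop}
\begin{proof}
The gradient of $S$ is Lipschitz from $H^1$ to $H^\sigma$, so the flow extends continuously to $H^1$. Approximating ordered data by $e^{-\epsilon A}u_0\ge e^{-\epsilon A}v_0$, we see that the extension preserves order. For $c\in L^\infty$ define a bounded operator $T_c:H^1\to H^\sigma$ by
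\[
(T_cf,\eta)=Q_c(f,\eta):=\int_\Omega (a\nabla f\cdot\nabla\eta+cf\eta)\,dx,\qquad\eta\in H^\sigma .
\]

\emph{Step 1.} We show that $\bar c(x)=\sup_sV_{22}(x,s)$ has the property
\begin{equation}\label{P}
0\le f\in H^1\quad\Longrightarrow\quad T_cf\le0\ \text{ a.e. on }\{f=0\}.
\end{equation}
Note that $T_cf$ is continuous in $c$ under bounded a.e.\ convergence. The difference of the solutions starting at $u+\epsilon f$ and $u$ is nonnegative, so its initial derivative is nonnegative on $\{f=0\}$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives \eqref{P} for $c=V_{22}(x,u)$ with $u\in H^1$. By approximation the same holds for every simple function $u$. If $(s_j)$ enumerates the rationals, this covers $c=\max_{j\le n}V_{22}(x,s_j)$, and these functions converge to $\bar c$. We write $T=T_{\bar c}$.

\emph{Step 2.} We show that $Tf\le0$ a.e.\ in all of $\Omega$ whenever $f\ge0$. By density we may take $f\in C_c^\infty(\Omega)$. Let $D_r$ be the ball of radius $r$ about a given point. Let $0\le\chi_r\le1$ be a cutoff equal to $1$ on $D_r$ and supported in $D_{2r}$, with $|\nabla\chi_r|\le C/r$. Put $f_r=\chi_rf$.

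As $r\to0$, $r^{1-d/2}f_r$ is bounded in $H^1$ and tends to $0$ in $L^2$, so it tends weakly to $0$ in $H^1$. Since $\sigma>1$, the operator $T$ is compact on $H^1$. Hence $\|Tf_r\|_1=o(r^{d/2-1})$. By \eqref{P}, $(Tf_r)^+$ vanishes outside $D_{2r}$, so Poincar\'e's inequality gives $\|(Tf_r)^+\|_0=o(r^{d/2})$.

Applying \eqref{P} to $f-f_r$ gives $Tf\le Tf_r$ on $D_r$. Thus $r^{-d}\int_{D_r}((Tf)^+)^2\to0$ for every choice of center, and $Tf\le0$ a.e.

\emph{Step 3.} Let $\nu$ be the lowest eigenvalue of $A+\bar c$, and let $\psi$ be its eigenfunction, which is positive and continuous, normalized in $L^2$. Suppose that $\nu\ge0$. Then $(T\psi,T\psi)=\nu\langle\psi,T\psi\rangle\le0$, so $T\psi=0$. Every nonnegative $f\in C_c^\infty$ satisfies $f\le C\psi$, and Step 2 gives $0=CT\psi\le Tf\le0$. So $Q_{\bar c}(f,f)=0$ for all such $f$. This is false when $f\not\equiv0$ has small support. Therefore $\nu<0$, and
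\[
\frac{d^2}{ds^2}S(u+s\psi)\le Q_{\bar c}(\psi,\psi)=\nu .\qedhere
\]
\end{proof}

\subsection{Metrics weaker than $L^2$}
\begin{prop}
If $\sigma<0$, the comparison principle fails for \eqref{gen}.
\end{prop}
\begin{proof}
Put $b=-\sigma$, and write $(u,v)=\langle Nu,v\rangle$ with an isomorphism $N:H^{-b}\to H^b$. The operator $T=N^{-1}(1+A)$, with domain $H^{2+b}$, is self-adjoint for $(\cdot,\cdot)$ and has quadratic form $\|\cdot\|_1^2$. Let $U_t=e^{-tT}$.

\emph{Step 1: reduction to $U_t$.} The operators $U_t$ are uniformly bounded on $H^{-b}$ and on $H^1$, hence on $L^2$ by interpolation. The spectral theorem also gives
\begin{equation}\label{U}
\|U_tf-f\|_{-b}\le Ct\|f\|_{2+b},\qquad\|U_tf\|_1\le Ct^{-1/2}\|f\|_{-b}.
\end{equation}
The operator $U_tN^{-1}=TU_t(1+A)^{-1}$ has norm $O(1)$ from $H^b$ to $H^{-b}$, and norm $O(1/t)$ from $H^{-1}$ to $H^1$. So it has norm $O(t^{-b/(1+b)})$ on $L^2$.

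The difference of two solutions satisfies $N\partial_tw+(1+A)w=(1-c)w$, with $|c|\le\sup|V_{22}|$. Duhamel's formula then gives $\|w(t)-U_tw(0)\|_0\le Ct^{1/(1+b)}\|w(0)\|_0$ for small $t$. If comparison holds, it follows that
\begin{equation}\label{almost}
\langle U_tf,g\rangle\ge-Ct^{1/(1+b)}\|f\|_0\|g\|_0\qquad\text{for nonnegative }f,g\in H^1 .
\end{equation}

\emph{Step 2: approximate eigenfunctions.} We complexify all spaces. Let $x_0$ be a Lebesgue point of $a$, and put $a_0=a^{11}(x_0)$. Fix $0\le\chi\in C_c^\infty(\R^d)$ with $\int\chi^2=1$. For $j\in\Z$ and large $n$ set
\[
\chi_n(x)=n^{d/4}\chi(\sqrt n(x-x_0)),\qquad f_{j,n}=\chi_ne^{ijnx_1}.
\]
Let $e_1$ be the first coordinate vector. As $n\to\infty$ we have, in $L^2$,
\[
n^{-1}\nabla f_{j,n}=ijf_{j,n}e_1+o(1),\qquad n^{-1}a\nabla f_{j,n}=ijf_{j,n}\,a(x_0)e_1+o(1).
\]
Using the second relation, integrating by parts, and then using the first, we get
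\[
|\langle(n^{-2}A-j^2a_0)f_{j,n},\eta\rangle|\le o(1)\,(\|\eta\|_0+n^{-1}\|\nabla\eta\|_0),\qquad\eta\in H^1 .
\]
That is, $(1+n^{-2}A)^{-1/2}(n^{-2}A-j^2a_0)f_{j,n}\to0$ in $L^2$. Hence, for some $\epsilon_n\to0$, the spectral projection $\tilde f_{j,n}$ of $f_{j,n}$ onto $\{|n^{-2}A-j^2a_0|\le\epsilon_n\}$ satisfies $\|f_{j,n}-\tilde f_{j,n}\|_0\to0$. For $j\ne0$ and $s\in\R$ we have $\|\tilde f_{j,n}\|_s\sim(|j|n\sqrt{a_0})^s$. For $s>0$ we have $\|\tilde f_{0,n}\|_s=o(n^s)$.

Fix an integer $k\ge2$ and let $t_n=k^{-2-b}n^{-2-2b}$. Along a subsequence, the limits
\[
z_j=\lim_n\langle U_{t_n}f_{j,n},f_{j,n}\rangle=\lim_n\langle U_{t_n}\tilde f_{j,n},\tilde f_{j,n}\rangle,\qquad|j|\le k,
\]
exist, and $z_{-j}=\bar z_j$. We pair the two estimates in \eqref{U} with $\|\tilde f_{j,n}\|_b$ and $\|\tilde f_{j,n}\|_{-1}$ respectively. With $C$ independent of $k$, this gives
\begin{equation}\label{z}
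z_0=1,\qquad|1-z_1|\le Ck^{-2-b},\qquad|z_k|\le Ck^{-b/2}.
\end{equation}

\emph{Step 3: the contradiction.} The trigonometric polynomial
\[
F(\omega)=k^2(1-\cos\omega)-(1-\cos k\omega)
\]
is nonnegative. Let $K$ be a Fej\'er kernel. Apply \eqref{almost} at time $t_n$ to $\chi_nF(nx_1+\omega)$ and $\chi_nK(nx_1+\omega)$, average over $\omega\in[0,2\pi]$, and let $n\to\infty$. The result is $\sum_j\hat F(j)\hat K(j)z_j\ge0$. Letting the order of $K$ tend to infinity, we obtain
\[
1-\operatorname{Re}z_k\le k^2(1-\operatorname{Re}z_1).
\]
By \eqref{z}, $1-Ck^{-b/2}\le Ck^{-b}$, which is false for large $k$.
\end{proof}

\section{Application to the standard Sobolev metric}\label{sec:flat}
On the torus it is natural to use $P=(\gamma-\Delta)^{-\beta}$, which is diagonal in the Fourier basis, even when $A$ has variable coefficients. The gradient flow in $H^\beta$ is then
\begin{equation}\label{flat}
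\partial_tu=-P\bigl(Au+V_2(x,u)\bigr),\qquad u_0\in H^1 .
\end{equation}
Comparison is now governed by a condition of Cordes type on the eigenvalues of $a$. Let $\ell(x)$ be the smallest eigenvalue of $a(x)$.

\begin{thm}\label{thm:4}
Assume \eqref{V}, and let $\Omega=\T^d$, $a\in C^\infty$, $0<\beta<1$ and $\gamma>0$.

\textup{(i)} If $\tr a<(d+2-2\beta)\ell$ everywhere, then \eqref{flat} satisfies the comparison principle for all large $\gamma$. More precisely, it suffices that for some $\epsilon>0$
\[
\tr a\le(d+2-2\beta)(\ell-\epsilon)\quad\text{and}\quad V_{22}\le(\ell-\epsilon)\gamma-\frac{|\dv a|^2}{4\epsilon}\quad\text{everywhere.}
\]

\textup{(ii)} If $\tr a>(d+2-2\beta)\ell$ at some point, then comparison fails for every $\gamma$ and $V$.
\end{thm}

We do not decide the borderline case of equality.

\begin{proof}
The difference of two solutions satisfies $\partial_tw=-T_cw$, where now $T_c=P(A+c)$ and $c=\int_0^1V_{22}(x,v+sw)\,ds$. Suppose that a Lipschitz function $f$ vanishes near $x$. Then $T_cf(x)=-\int k(x,y)f(y)\,dy$, where $k$ is obtained by applying $-(A+c)$, in the variable $y$, to the kernel of $P$.

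Let $g_t(\zeta)=(4\pi t)^{-d/2}e^{-|\zeta|^2/4t}$ and $\xi=\zeta/2t$. For $\zeta=x-y$ and any number $m$,
\[
-A_yg_t=m\,\partial_tg_t+\Bigl((a-m)\xi\cdot\xi-\frac{\tr a-dm}{2t}+\dv a\cdot\xi\Bigr)g_t ,
\]
with the coefficients evaluated at $y$. We use $\Gamma(\beta)P=\int_0^\infty t^{\beta-1}e^{-\gamma t}e^{t\Delta}dt$ and integrate by parts in $t$. This gives $k(x,y)=\sum_{n\in\Z^d}k_0(x-y+n,y)$, where
\begin{multline}\label{k0}
\Gamma(\beta)\,k_0(\zeta,y)=\int_0^\infty t^{\beta-1}e^{-\gamma t}g_t(\zeta)\Bigl[m\gamma-c+\frac{(d+2-2\beta)m-\tr a}{2t}\\
+(a-m)\xi\cdot\xi+\dv a\cdot\xi\Bigr]dt .
\end{multline}

(i) Take $m=\ell(y)-\epsilon$. The last two terms in the bracket add up to at least $-|\dv a|^2/4\epsilon$, so $k\ge0$.

Let $f$ be smooth, with $0$ as a regular value. Then $Af^\pm$ are finite measures, so $T_cf^\pm\in L^1$. Since $k\ge0$, we have $T_cf^+\le0$ on $\{f<0\}$ and $T_cf^-\le0$ on $\{f>0\}$. Therefore
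\[
\int_{\{f<0\}}T_cf\le-\int_{\T^d}T_cf^-=-\gamma^{-\beta}\int_{\T^d} cf^-\le C\int_{\T^d} f^- .
\]
It follows that $\int(f+\tau T_cf)^-\ge(1-C\tau)\int f^-$ for all $\tau>0$. By Sard's theorem and the continuity of $T_c:H^{2-\beta}\to L^2$, this inequality extends to all $f\in H^{2-\beta}$.

For a.e.\ $t$ we have $\partial_tw\in H^\beta$, so $Aw\in H^{-\beta}$ and $w(t)\in H^{2-\beta}$. For a.e.\ $t$ we also have $w(t-\tau)=w(t)+\tau T_cw(t)+o(\tau)$ in $L^2$. Hence $\frac d{dt}\int w^-\le C\int w^-$, which gives comparison.

(ii) Let $y$ be a point at which $2\delta:=\tr a-(d+2-2\beta)\ell>0$. Take $m=\ell(y)$ and $\zeta=re$, where $e$ is a unit eigenvector of $a(y)$ for $\ell(y)$. For small $r$, the bracket in \eqref{k0} is at most $C-\delta/2t$. Thus $k_0(re,y)\to-\infty$ as $r\to0$, while the sum of the terms with $n\ne0$ stays bounded.

So there are disjoint closed balls $E,F$ such that $k<0$ on $E\times F$ whenever $|c|\le\sup|V_{22}|$. Take nonzero smooth functions $\psi,f\ge0$ supported in $E,F$ respectively, and let $u_0=f$ and $v_0=0$. Then $\langle w(t),\psi\rangle$ vanishes at $t=0$, and its derivative there is $\iint k(x,y)\psi(x)f(y)\,dx\,dy<0$. Hence comparison fails.
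\end{proof}

\end{document}
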